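\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage{titlesec}
\titleformat*{\paragraph}{\itshape\mdseries}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{conjecture}[Theorem]{Conjecture}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
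\DeclareMathOperator{\tr}{tr}

\title{Spanning trees and the spectral gap of random Steiner complexes:\\ the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random Steiner complex is obtained by adding $k$ independent random Steiner systems to the complete $(d-1)$-dimensional complex on $n$ vertices. Extending a theorem of McKay on random regular graphs, Rosenthal and Tenenbaum showed that its weighted number of simplicial spanning trees is $(\xi_{d,k}+o(1))^{\binom nd}$ when $k>4d^2+d+2$, and conjectured that $k>d+1$ suffices. We prove this conjecture in every dimension, with a polynomial rate of convergence. The range of $k$ and the exponent of the failure probability are both optimal. The main ingredient is a high-dimensional version of Friedman's theorem: the smallest non-trivial eigenvalue of the upper Laplacian converges to $(\sqrt{k-1}-\sqrt d)^2$. Both results hold even for arbitrary fixed Steiner systems whose vertices are relabelled at random.
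\end{abstract}

\section{Introduction}

For a finite graph $G$, let $\kappa_1(G)$ be the number of its spanning trees. McKay determined the exponential growth rate of this number for random regular graphs. For integers $d\geq1$ and $k\geq d+2$, put
\begin{equation}\label{eq:xi}
\xi_{d,k}:=\frac{(k-1)^{k-1}}{(k-1-d)^{\frac{k}{d+1}-1}\,k^{\frac{d(k-1)-1}{d+1}}}\,.
\end{equation}

\begin{Theorem}[\cite{McK81}]
Let $k\geq3$, and for even $n$ let $G_n$ be the union of $k$ independent uniform perfect matchings on $n$ vertices. Then $\kappa_1(G_n)^{1/n}\to\xi_{1,k}$ in probability.
\end{Theorem}

In dimension $d$, perfect matchings are replaced by Steiner systems, following Lubotzky, Luria and Rosenthal \cite{LLR19}, and $\kappa_1$ is replaced by Kalai's weighted count $\kappa_d$ of simplicial spanning trees. Rosenthal and Tenenbaum obtained the following extension (see Section \ref{sec:results} for the definitions).

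\begin{Theorem}[\cite{RT20}]\label{thm:RT}
Let $k>4d^2+d+2$, and let $X_n$ be the complex generated by $k$ independent uniform $(n,d)$-Steiner systems. Then $\kappa_d(X_n)^{1/\binom nd}\to\xi_{d,k}$ in probability.
\end{Theorem}

They conjectured that the conclusion holds for all $k>d+1$ \cite[Conjecture 6.3]{RT20}. We are not aware of any earlier improvement of their quadratic threshold. In this paper we prove the conjecture (Theorem \ref{thm:trees}). We assume only that the Steiner systems are independent and that their laws are invariant under permutations of the vertices.

By the simplicial matrix tree theorem, $\kappa_d$ is essentially the product of the non-trivial eigenvalues of the upper Laplacian. Their limiting distribution was identified in \cite{RT20} for all $k\geq d+1$, so the difficulty lies in the eigenvalues near zero. For graphs, connectivity gives enough control of these \cite{Lyo05}. For determinantal hypertrees, M\'esz\'aros \cite{Mes25} controls them through the determinantal structure of the law; see also \cite{MP26} for regular complexes of diverging degree. Theorem \ref{thm:RT} uses a bound of Abu-Fraiha and Meshulam (see \cite[Appendix A]{RT20}), obtained by applying Friedman's theorem \cite{Fri08} to the links and then Garland's method \cite{Gar73}. This gives a spectral gap of about $k-2d\sqrt{k-1}$, which is positive only when $k$ is at least about $4d^2$.

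Our second result (Theorem \ref{thm:gap}) determines the spectral gap for every $k\geq d+2$. It converges to $(\sqrt{k-1}-\sqrt d)^2$, the bottom of the spectrum of the $k$-regular arboreal complex. For $d=1$ this is Friedman's theorem on the second eigenvalue.

The proof has two parts. In Section \ref{sec:local} we prove the sharp bound for forms supported in a small ball. Such a ball may contain several cycles, and the individual Steiner systems may contain dense subsystems, so the argument relies on coincidences between different systems. In Section \ref{sec:trace} we bound the norm of a centered non-backtracking operator by the trace method. In Section \ref{sec:gap} we deduce that an eigenform below the limiting spectrum is concentrated near short cycles, and can therefore be cut into pieces to which the first part applies. Section \ref{sec:trees} counts the spanning trees.

High traces of centered non-backtracking matrices are the basis of Bordenave's proof of Friedman's theorem \cite{Bor20}, and the restriction to self-avoiding paths is as in Massouli\'e \cite{Mas14}. In our setting an individual path need not have a small expected weight, since nothing is assumed about the structure of the Steiner systems. We instead express the expected trace through operators which keep a memory of the vertices that will be visited again. Bounding a sum over diagrams by operator norms is in the spirit of Mingo and Speicher \cite{MS12}. The memory resembles Zhandry's compressed oracle \cite{Zha19}, and the division of a path into an erasing part and a writing part is modelled on Haagerup's inequality \cite{Haa79}. No result of these five papers is used.

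\section{Results}\label{sec:results}

\subsection{Preliminaries}

Apart from the arboreal complex, all complexes have vertex set $[n]=\{1,\dots,n\}$, have dimension $d\geq1$, and contain the complete $(d-1)$-dimensional complex $K_n^{(d-1)}$. The word \emph{face} on its own means a $(d-1)$-face, that is, a $d$-element subset of $[n]$. The set of $d$-faces of $X$ is denoted by $X^d$.

\paragraph{Random Steiner complexes.} An \emph{$(n,d)$-Steiner system} is a family of $(d+1)$-element subsets of $[n]$ which covers every face exactly once. Such systems exist for all large $n$ satisfying the necessary divisibility conditions \cite{Kee14}. We only consider values of $n$ for which they exist.

\begin{defn}
A \emph{$(d,k,n)$-random Steiner complex} is a complex $X=K_n^{(d-1)}\cup S_1\cup\dots\cup S_k$, where $S_1,\dots,S_k$ are independent random $(n,d)$-Steiner systems, and the law of each $S_j$ is invariant under permutations of $[n]$.
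\end{defn}

This includes the uniform model of \cite{RT20}, and the model of \cite{LLR19} conditioned on the success of Keevash's algorithm. Relabelling each system by an independent uniform permutation does not change the law of $X$. After conditioning on the systems before relabelling, we may therefore assume that
\begin{equation}\label{eq:model}
S_j=\{\tau:\pi_j(\tau)\in\mathsf S_j\},\qquad 1\leq j\leq k,
\end{equation}
where the $\mathsf S_j$ are deterministic Steiner systems and the $\pi_j$ are independent uniform permutations. We do so throughout. All our estimates are uniform in the $\mathsf S_j$.

\paragraph{Forms and the upper Laplacian.} A \emph{state} is a $d$-tuple $u=(u(1),\dots,u(d))$ of distinct vertices. We write $u^{r\to v}$ for the tuple obtained by replacing $u(r)$ with $v$. It is a state for exactly $n':=n-d+1$ values of $v$. A \emph{form} is an antisymmetric real function on states. Fixing an orientation of each face, we also regard forms as functions on faces, with the standard inner product. The coboundary $\delta f(\tau)$ of a form on a $(d+1)$-set $\tau$ is the usual signed sum of its values on the faces of $\tau$. The \emph{upper Laplacian} $\Delta$ of $X$ is the symmetric operator given by
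\[
\langle f,\Delta f\rangle=\sum_{\tau\in X^d}\delta f(\tau)^2 .
\]
For a Steiner complex, $0\leq\Delta\leq(d+1)k$. The operator $\Delta$ vanishes on the $\binom{n-1}{d-1}$-dimensional space of coboundaries (the constants, if $d=1$). The orthogonal complement of that space is
\[
Z=\Big\{f:\ \sum_v f(u^{r\to v})=0\text{ for all }u\text{ and }r\Big\}.
\]
The eigenvalues of $\Delta|_Z$ are called \emph{non-trivial}. The smallest of them is denoted by $\lambda(X)$.

\paragraph{Simplicial spanning trees.} A \emph{simplicial spanning tree} of $X$ is a subcomplex $T\supseteq K_n^{(d-1)}$ with $|T^d|=\binom{n-1}d$ for which $\widetilde H_{d-1}(T;\BZ)$ is finite. Their weighted number is $\kappa_d(X)=\sum_T|\widetilde H_{d-1}(T;\BZ)|^2$. The simplicial matrix tree theorem \cite{DKM09} and Kalai's formula \cite{Kal83} give
\begin{equation}\label{eq:mtt}
\det(\Delta|_Z)=n^{\binom{n-2}{d-1}}\kappa_d(X),
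\end{equation}
see \cite[Section 5.1]{RT20}. The conditions $\kappa_d(X)>0$, $\lambda(X)>0$ and $\widetilde H_{d-1}(X;\BQ)=0$ are equivalent.

\paragraph{The arboreal complex.} The arboreal complex $T_{d,k}$ of \cite{PR17} is grown from a single $d$-face by attaching $d$-faces along $(d-1)$-faces, each time with a new vertex, so that every $(d-1)$-face has degree $k$. Its $(d-1)$-faces and $d$-faces form a $(k,d+1)$-biregular tree under incidence. Let $\nu_{d,k}$ be the spectral measure of its upper Laplacian at a $(d-1)$-face. We use two known facts, for $k\geq d+2$:
\begin{equation}\label{eq:nu}
\operatorname{supp}\nu_{d,k}=\big[(\sqrt{k-1}-\sqrt d)^2,(\sqrt{k-1}+\sqrt d)^2\big],\qquad \int\log x\,d\nu_{d,k}(x)=\log\xi_{d,k}.
\end{equation}
The first is from \cite{Ros14} and the second is \cite[Proposition 5.3]{RT20}.

\subsection{Results}

\begin{Theorem}\label{thm:trees}
Fix $d,k\geq1$ and let $X$ be a $(d,k,n)$-random Steiner complex.
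\begin{enumerate}[(1)]
\item If $k\geq d+2$, then there is $c=c(d,k)>0$ such that, with probability at least $1-n^{d+1-k+o(1)}$,
\[
\Big|\,\kappa_d(X)^{1/\binom nd}-\xi_{d,k}\Big|\leq n^{-c}.
\]
\item If $k\geq d+1$, then $\BP(\kappa_d(X)=0)\geq \dfrac{n^{d+1-k}}{2(d+1)!}$ for large $n$. If $k\leq d$, then $\kappa_d(X)=0$ for large $n$.
\end{enumerate}
\end{Theorem}

Part (1) contains the conjecture of Rosenthal and Tenenbaum. Part (2) is elementary. It confirms their remark that $k\leq d+1$ has to be excluded, and it shows that the exponent $d+1-k$ in part (1) is optimal. Together the two parts give $\BP(\widetilde H_{d-1}(X;\BQ)\neq0)=n^{d+1-k+o(1)}$ for $k\geq d+2$.

To state the spectral result, define
\[
q:=d(k-1),\qquad \Lambda(\mu):=(k-1-\mu)\Big(1-\frac d\mu\Big)=k+d-1-\mu-\frac q\mu .
\]
For $k\geq d+2$ we have $d<\sqrt q<k-1$. On $[\sqrt q,k-1]$ the function $\Lambda$ decreases from $(\sqrt{k-1}-\sqrt d)^2$ to $0$.

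\begin{Theorem}\label{thm:gap}
Fix $d\geq1$ and $k\geq d+2$, and let $X$ be a $(d,k,n)$-random Steiner complex. Then
\[
\lambda(X)\longrightarrow(\sqrt{k-1}-\sqrt d)^2
\]
in probability. Moreover, for every $\mu\in[\sqrt q,k-1)$ and $\eps>0$,
\begin{equation}\label{eq:tail}
\BP\big(\lambda(X)<\Lambda(\mu)-\eps\big)\leq n^{d-1-\lfloor\mu\rfloor+o(1)}.
\end{equation}
\end{Theorem}

\paragraph{Conventions.} Unless stated otherwise, $k\geq d+2$. The letter $C$ denotes constants which depend only on the fixed parameters, and $n$ is large in terms of these parameters. An event holds \emph{with overwhelming probability} if its complement has probability $O(n^{-s})$ for every fixed $s$. We set
\[
\ell:=\lceil(\log\log n)^2\rceil .
\]
Thus $(\log n)^C=e^{o(\ell)}$ and $e^{\ell^C}=n^{o(1)}$.

\section{Local structure of random Steiner complexes}\label{sec:local}

\subsection{The incidence graph and sparsity}

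A \emph{block of color $j$} is a pair $(\tau,j)$ with $\tau\in S_j$. Blocks of different colors may have the same vertex set. The \emph{incidence graph} $G$ joins every block to its $d+1$ faces. Each face is adjacent to exactly one block of each color. We speak of nodes of $G$, and reserve the word vertex for elements of $[n]$.

A \emph{walk} is a non-backtracking walk $\sigma_0,\beta_1,\sigma_1,\beta_2,\dots$ in $G$ which starts at a face and, if finite, ends at a face. Thus consecutive faces are distinct and consecutive blocks have different colors. The vertex in $\sigma_i\setminus\sigma_{i-1}$ \emph{enters} at step $i$. A \emph{path} is a walk without repeated nodes. Lengths of walks and cycles, and distances between faces, are measured by the number of blocks. Let $B_r(\sigma)$ be the set of faces at distance at most $r$ from $\sigma$. A walk which ends at a face of a cycle can always be continued around that cycle, in at least one of the two directions.

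\begin{defn}
A sequence of blocks is \emph{independent} if each block contains a vertex which lies in no earlier block of the same color. For $V\subseteq[n]$, put
\[
e(V):=d-|V|+\max\{|F|: F\text{ is an independent sequence of blocks inside }V\}.
\]
For an integer $g\geq d$, we call $G$ \emph{$g$-sparse} if $e(V)\leq g$ whenever $|V|\leq\ell^4$.
\end{defn}

\begin{lemma}\label{lem:sparse}
For fixed $g\geq d$, the probability that $G$ is not $g$-sparse is at most $n^{d-1-g+o(1)}$.
\end{lemma}

\begin{proof}
Fix an independent sequence of $b$ potential blocks inside a set of $v$ vertices, and reveal the permutations block by block. For a block of color $j$, at least one value of $\pi_j$ is still unknown. Given the other $d$ values, at most one choice of it gives a member of $\mathsf S_j$. Hence
\begin{equation}\label{eq:indep}
\BP(\text{all $b$ blocks are present})\leq(n-v)^{-b}.
\end{equation}
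If $G$ is not $g$-sparse, such a sequence is present with $v\leq\ell^4$ and $b=v+g+1-d$. For each $v$ there are at most $n^v(kv^{d+1})^b=n^{v+o(1)}$ candidates, and a union bound finishes the proof.
\end{proof}

For the rest of this section, $g$ is fixed and $G$ is assumed to be $g$-sparse. All further arguments in the section are deterministic. The first one limits the number of walks that can leave a set and later meet a vertex seen before.

\begin{lemma}\label{lem:tips}
Let $F$ be an independent sequence inside $V$. For $1\leq i\leq m$, let $\gamma_i$ be a walk which starts at a face $\rho_i\subseteq V$ with a block of color $c_i$, and let $z_i\in\rho_i$. Suppose that
\begin{enumerate}[(a)]
\item $z_i$ lies in no block of $F$ of color $c_i$, and in no $\rho_{i'}$ with $i'\neq i$ and $c_{i'}=c_i$;
\item at some step of $\gamma_i$, the entering vertex belongs to $V$ or has entered $\gamma_i$ before;
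\item $V$ and the walks contain at most $\ell^4$ vertices altogether.
\end{enumerate}
Then $d-|V|+|F|+m/2\leq g$.
\end{lemma}

\begin{proof}
We enlarge $F$ and $V$ by advancing the walks. Every active walk has a \emph{tip} $(z,c)$, where $c$ is the color of its next block, and $z$ is a vertex of its current face which lies in no block of $F$ of color $c$. Initially all walks are active, with the distinct tips $(z_i,c_i)$.

To advance a walk with tip $(z,c)$, append its next block to $F$. This block contains $z$, so $F$ stays independent. Let $y$ be the entering vertex. If $y\notin V$, add $y$ to $V$ and give the walk the tip $(y,c')$, where $c'\neq c$ is its next color. If $y\in V$, stop the walk, and also stop the walk with tip $(y,c)$ if there is one.

First advance each walk once, unless it has already been stopped. Then advance the active walks in any order. We claim that the current face of the walk being advanced never contains the vertex of another tip of the same color. In the first round this follows from (a) and the fact that $\rho_i$ lies in the original set $V$. After that round, the vertex of every tip was added to $V$ by its own walk, whereas the current face of an active walk consists of original vertices and vertices added by that walk. This proves the claim, so the tips of the active walks remain valid and distinct.

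By (b), all walks are eventually stopped. Each step with $y\in V$ stops at most two walks and increases $|F|-|V|$ by one, while the other steps leave $|F|-|V|$ unchanged. Hence $|F|-|V|$ grows by at least $m/2$. Now apply sparsity to the final set $V$.
\end{proof}

Note that (b) is automatic for infinite walks.

\subsection{Counting faces and paths}

\begin{lemma}\label{lem:growth}
Let $\sigma,\sigma'$ be faces and let $\Gamma$ be a set of walks starting at $\sigma$. Suppose that each of them contains at most $\ell^3$ vertices, and either is infinite or ends at $\sigma'$. Then, for $r\leq\ell^3$, the walks in $\Gamma$ visit at most $(2(g+d)(r+1))^d$ faces during their first $r$ steps.
\end{lemma}

\begin{proof}
Let $V_t$ consist of $\sigma\cup\sigma'$ and all vertices entering a walk of $\Gamma$ in its first $t$ steps. It suffices to show that $|V_{t+1}\setminus V_t|\leq2(g+d)$ for $t<\ell^3$. To each vertex of $V_{t+1}\setminus V_t$ assign a walk in which it enters at step $t+1$, and the block of that step. Listed by increasing $t$, the assigned blocks are independent.

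Suppose that $t<\ell^3$ is minimal such that $V_{t+1}\setminus V_t$ contains $m=2(g+d)+1$ vertices $z_1,\dots,z_m$. Let $V=V_t\cup\{z_1,\dots,z_m\}$, and let $F$ consist of the blocks assigned to $V\setminus V_0$, so that $|F|\geq|V|-2d$. Let $\gamma_i$ be the part after step $t+1$ of the walk assigned to $z_i$. It is non-empty, since $z_i\notin\sigma'$. The vertex $z_i$ lies in only one block of $F$, the one preceding $\gamma_i$, and it does not lie in the starting face of any other $\gamma_{i'}$. If $\gamma_i$ is finite, its last entering vertex belongs to $\sigma'\subseteq V$. Finally, $|V|\leq C\ell^3$ by the minimality of $t$. Lemma \ref{lem:tips} gives $m/2-d\leq g$, a contradiction.
\end{proof}

Let $\CC$ be the set of faces lying on a cycle of $G$ of length at most $\ell$. Let $\CB$ be the set of faces at distance at most $\ell$ from $\CC$.

\begin{Cor}\label{cor:bad}
For every face $\sigma$ we have $|\CB\cap B_{\ell^2}(\sigma)|\leq e^{C\ell}$.
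\end{Cor}

\begin{proof}
For each face in $\CC\cap B_{\ell^2+\ell}(\sigma)$, take a shortest walk from $\sigma$ to it, and continue forever around a cycle of length at most $\ell$. By Lemma \ref{lem:growth} there are at most $C\ell^{2d}$ such faces. Each ball of radius $\ell$ has at most $(dk+1)^\ell$ faces.
\end{proof}

\begin{lemma}\label{lem:paths}
Fix $\eps>0$. For large $n$ and every $t\leq\ell$, any two faces are joined by at most $e^{\eps\ell}$ paths of length $t$.
\end{lemma}

\begin{proof}
Fix $r$ with $(2(g+d)(r+1))^d\leq e^{\eps r/2}$, and then fix a small $\eta>0$. Call a face \emph{marked} if it is within distance $r$ of a face lying on a cycle of length at most $2r$.

We first show that there is a constant $N$ with the following property: every path with at least $N$ faces has an initial part, with at most $N$ faces, in which the proportion of marked faces is at most $\eta$. Suppose that a path starting at $\sigma_0$ has no such initial part. We construct sets $\sigma_0=V_0\subset V_1\subset\cdots$ with $e(V_i)\geq i$ and $|V_{i+1}|\leq C|V_i|^d$.

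At most $C|V_i|^d$ faces are within distance $r$ of a face contained in $V_i$. If $N$ is large enough, the abundance of marked faces therefore yields a face $\rho\not\subseteq V_i$ which lies on a cycle of length at most $2r$ and is within distance $C|V_i|^d$ of $\sigma_0$. Take a shortest walk from $\sigma_0$ to $\rho$, followed by one tour of that cycle. Let $s$ be its first step at which a vertex outside $V_i$ enters. Let $s'>s$ be the first later step whose entering vertex is in $V_i$ or has entered before. Such a step exists because the walk returns to $\rho$. Append the blocks of steps $s,\dots,s'$ to a longest independent sequence inside $V_i$. Each of them except the last brings one new vertex. The last contains the vertex which entered at step $s'-1$, and that vertex lies in only one earlier block, of a different color. So the sequence stays independent, and adding the new vertices to $V_i$ gives $V_{i+1}$. For a sufficiently large constant $N$ this can be done $g+1$ times, contradicting sparsity.

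By repeatedly cutting off initial parts, we see that a path of length at most $\ell$ has at most $\eta(\ell+1)+N\leq2\eta\ell$ marked faces. Now build the paths of length $t$ between two given faces $r$ steps at a time. Distinct walks of length $r$ from an unmarked face have distinct endpoints. By Lemma \ref{lem:growth}, an initial part ending at an unmarked face thus has at most $e^{\eps r/2}$ continuations which can be completed. At a marked face, and at the last incomplete stage, there are at most $(dk)^r$ continuations. The number of leaves of a rooted tree is at most the largest product of the numbers of children along a branch. Hence the number of paths is at most $e^{\eps\ell/2}(dk)^{r(2\eta\ell+1)}$, which is at most $e^{\eps\ell}$ if $\eta$ is small.
\end{proof}

\subsection{Forms supported in a ball}

\begin{proposition}\label{prop:local}
Let $\mu\in[\sqrt q,k-1)$ and suppose that $G$ is $g$-sparse with $g=\lfloor\mu\rfloor$. Then every form $h$ supported in a ball $B_{\ell^2}(\sigma_0)$ satisfies $\langle h,\Delta h\rangle\geq\Lambda(\mu)\|h\|^2$.
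\end{proposition}

\begin{proof}
Put $a=1-d/\mu>0$. By the Cauchy--Schwarz inequality, for $b\geq0$ and real $x_0,\dots,x_d$,
\begin{equation}\label{eq:CS}
(x_0+\dots+x_d)^2+b\,(x_1^2+\dots+x_d^2)\geq\frac b{b+d}\,x_0^2 .
\end{equation}

\paragraph{Reduction to the core.} Let $H$ be the connected subgraph of $G$ formed by the blocks containing a face of the ball, together with all their faces. Its \emph{core} is its $2$-core, or the single node $\sigma_0$ if $H$ is a tree. Each node outside the core has a unique neighbor closer to the core, its \emph{parent}. A face is \emph{inner} if it or its parent belongs to the core. Let $D(\sigma)$ be the number of core blocks containing $\sigma$. A face with $D(\sigma)\geq2$ belongs to the core. Two blocks of $H$ with the same vertex set lie on a cycle, so both belong to the core.

Let $\tau$ be the vertex set of a block outside the core, with parent $\sigma$. Taking $b=a\mu=\mu-d$ in \eqref{eq:CS} gives
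\[
\delta h(\tau)^2\geq a\,h(\sigma)^2-a\mu\sum_{\rho\subset\tau,\ \rho\neq\sigma}h(\rho)^2 .
\]
Sum this over the blocks outside the core. A face of the ball which is not inner receives the coefficient $(k-1)a-a\mu=\Lambda(\mu)$, and an inner one receives $(k-D(\sigma))a$. Therefore
\begin{equation}\label{eq:core}
\langle h,\Delta h\rangle-\Lambda(\mu)\|h\|^2\geq\sum_{\tau}\delta h(\tau)^2+a\sum_{\sigma\text{ inner}}\big(1+\mu-D(\sigma)\big)h(\sigma)^2,
\end{equation}
where $\tau$ runs over the distinct vertex sets of core blocks. Negative terms come only from faces with $D(\sigma)\geq g+2$, which we call \emph{heavy}.

We shall apply Lemma \ref{lem:tips} to walks in the core. Every edge of the core, directed from a face to a block, begins an infinite walk containing $O(\ell^2)$ vertices. Indeed, the cycles of $H$ are generated by the fundamental cycles of a breadth-first tree, and these have length $O(\ell^2)$. So either the edge lies on such a cycle, or it is a bridge with such a cycle beyond it, at distance $O(\ell^2)$. We use boundedly many of these walks at a time, so conditions (b) and (c) of the lemma will always hold.

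\paragraph{Heavy faces are far apart.} Suppose that distinct heavy faces $\sigma,\sigma'$ lie in one core block $\beta$. Let $F=(\beta)$, let $V$ be its vertex set, and take $z\in\sigma\setminus\sigma'$ and $z'\in\sigma'\setminus\sigma$. Use one walk for each other core block at $\sigma$, with the vertex $z$, and one for each other core block at $\sigma'$, with the vertex $z'$. There are at least $2g+2$ walks, condition (a) holds, and $d-|V|+|F|=0$. This contradicts Lemma \ref{lem:tips}.

Next suppose that distinct heavy faces $\sigma,\sigma'$ lie in core blocks $\beta,\beta'$ which share a face $\rho$. By the previous case, the vertex sets of these blocks are $\rho\cup\{z\}$ and $\rho\cup\{z'\}$, where $z\neq z'$, $z\in\sigma$ and $z'\in\sigma'$. Then $z\notin\beta'$ and $z'\notin\beta$, and the same argument with $F=(\beta,\beta')$ gives a contradiction.

\paragraph{The neighborhood of a heavy face.} Let $\sigma$ be heavy, and let $\tau_i=\sigma\cup\{z_i\}$ be the distinct vertex sets of the core blocks at $\sigma$. Let $m_i$ be the number of blocks with vertex set $\tau_i$, so that $D(\sigma)=\sum_im_i$. Among the faces of $\tau_i$ other than $\sigma$, choose $\rho_i$ maximizing $D$, and write $D(\rho_i)=m_i+b_i$.

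Let $F$ consist of all core blocks at $\sigma$. They have distinct colors, so $F$ is independent. Let $V=\bigcup_i\tau_i$. For each $i$, use one walk for each of the $b_i$ core blocks at $\rho_i$ whose vertex set is not $\tau_i$, with the vertex $z_i$. Condition (a) holds because $z_i\notin\tau_{i'}$ for $i'\neq i$. Lemma \ref{lem:tips} gives
\begin{equation}\label{eq:budget}
\sum_i\Big(m_i-1+\frac{b_i}2\Big)\leq g\leq\mu .
\end{equation}

Put $t_i=m_i-1+b_i$. Since $\rho_i$ is not heavy, $t_i\leq\mu$. Each of the $d$ faces $\rho\neq\sigma$ of $\tau_i$ is inner, and has coefficient at least $a(\mu-t_i)$ in \eqref{eq:core}. As heavy faces are far apart, neither $\tau_i$ nor any of these faces occurs for another pair $(\sigma,i)$. Apply \eqref{eq:CS} with $b=a(\mu-t_i)$, noting that $b+d\leq\mu$. It shows that the terms of $\tau_i$ and of these $d$ faces add up to at least $a(1-t_i/\mu)h(\sigma)^2$. The resulting coefficient of $a\,h(\sigma)^2$ is
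\[
1+\mu-\sum_i\Big(m_i-1+\frac{t_i}\mu\Big)\geq1+\mu-\Big(1+\frac1\mu\Big)\sum_i\Big(m_i-1+\frac{b_i}2\Big)\geq0,
\]
by $\mu\geq1$ and \eqref{eq:budget}. So the right-hand side of \eqref{eq:core} is non-negative.
\end{proof}

\section{The centered non-backtracking operator}\label{sec:trace}

\subsection{Trails}

A \emph{word} of length $t$ is a sequence of pairs $(j_i,r_i)\in[k]\times[d]$, $1\leq i\leq t$, each consisting of a color and a position. It is \emph{reduced} if consecutive colors differ. There are at most $2q^t$ reduced words of length $t$.

A \emph{trail} is a word together with states $u_0,\dots,u_t$ such that $u_{i-1}$ and $u_i$ agree outside position $r_i$. At step $i$, the vertex $u_{i-1}(r_i)$ \emph{leaves} and $u_i(r_i)$ \emph{enters}. Let $\tau_i$ be the set of entries of $u_{i-1}$ and $u_i$. The \emph{weight} and the \emph{mass} of the trail are, respectively,
\[
\prod_{i=1}^t\Big(\one_{\tau_i\in S_{j_i}}-\frac1{n'}\Big)\qquad\text{and}\qquad\prod_{i=1}^t\Big(\one_{\tau_i\in S_{j_i}}+\frac1{n'}\Big).
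\]
Both are invariant under reversal. A step is \emph{genuine} if $\tau_i\in S_{j_i}$. A trail is \emph{simple} if the faces underlying $u_0,\dots,u_t$ are distinct and the sets $\tau_1,\dots,\tau_t$ are distinct. Reduced trails of genuine steps from a given state correspond bijectively to walks from its face, and the simple ones give paths.

Let $W$ be the symmetric matrix, indexed by states, in which $W(u,u')$ is the total weight of the simple reduced trails of length $\ell$ from $u$ to $u'$. The goal of this section is the following bound.

\begin{proposition}\label{prop:W}
For every $\eps>0$, with overwhelming probability, $\|W\|\leq e^{4\eps\ell}q^{\ell/2}$.
\end{proposition}

\subsection{Probabilistic estimates for trails}

Expand the mass as a sum over the set $J\subseteq[t]$ of steps at which the term $1/n'$ is chosen. These steps are called \emph{jumps}. Given the permutations, the state $u_0$, the word and $J$, the corresponding summand is the law of a \emph{random trail}: at a jump the entering vertex is uniform among the $n'$ possibilities, and every other step is the unique genuine one. In particular, the trails of length $t$ from a given state have total mass $(2dk)^t$.

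A step is \emph{new} if its entering vertex has not appeared before, and \emph{old} otherwise. A \emph{return} is an old step which either is a jump, or directly follows a new step of a different color in the same trail.

\begin{lemma}\label{lem:returns}
Fix $u_0$, a word and $J$. Run one or several such random trails one after another, independently given the permutations, with total length $T\leq\sqrt n$. Count the vertices of earlier trails as having appeared. Then the probability, over the permutations and the trails, of at least $K$ returns is at most $(2T(T+d)/n)^K$.
\end{lemma}

\begin{proof}
Reveal values of the permutations as the trails proceed. At the start of each step, reveal $\pi_1(v),\dots,\pi_k(v)$ for all vertices $v$ that have appeared. If the step has color $j$ and is not a jump, these values and $\mathsf S_j$ determine $\pi_j(y)$ for the entering vertex $y$, and we reveal $y$. At all times the permutations are independent and uniform subject to the revealed values.

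A jump is old with conditional probability at most $(T+d)/n'$. Now consider a step of color $j$ which is not a jump, and which follows a new step of another color with entering vertex $v$. Before this step, $\pi_j(v)$ is uniform among at least $n-T-d$ values. By the Steiner property, $\pi_j(y)$ is an injective function of $\pi_j(v)$, and $y\neq v$. So the step is old with conditional probability at most $(T+d)/(n-T-d)$. Every step is thus a return with conditional probability at most $2(T+d)/n$. Take a union bound over the sets of $K$ steps.
\end{proof}

\begin{Cor}\label{cor:jump}
With overwhelming probability the permutations have the following property. For every state $u_0$, every reduced word of length at most $\log n$ and every $J\neq\emptyset$, the random trail has an old step at or after its first jump with probability at most $n^{-1/2}$.
\end{Cor}

\begin{proof}
Let $Y$ be this probability, as a function of the permutations. Fix $s$ and run $s$ trails. If each has an old step at or after its first jump, then in each of them the first such step, in the sense of Lemma \ref{lem:returns}, is a return. Hence $\BE Y^s\leq n^{-s+o(1)}$ and $\BP(Y>n^{-1/2})\leq n^{-s/2+o(1)}$. There are at most $n^C$ choices of $u_0$, the word and $J$, with $C$ independent of $s$.
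\end{proof}

\subsection{Proof of Proposition \ref{prop:W}}

Fix a large constant $\alpha$, and put
\[
m=\lceil\alpha\log n/\ell\rceil,\qquad L=2m\ell,\qquad K=\lceil\sqrt m\rceil .
\]
Then $(2dk)^L\leq n^C$, $K\to\infty$, $K\ell=o(m)$ and $L^{O(m)}=e^{o(L)}$. We shall prove that
\begin{equation}\label{eq:trace}
\BE\tr W^{2m}\leq n^d\,e^{2\eps L+o(L)}\,q^{L/2}.
\end{equation}
By Markov's inequality, the bound of the proposition then fails with probability at most $n^de^{-\eps L}\leq n^{d-2\alpha\eps}$. Since $\alpha$ is arbitrary, this suffices.

The trace is the total weight of the trails of length $L$ with $u_L=u_0$ which consist of $2m$ simple reduced \emph{segments} of length $\ell$.

\paragraph{Step 1: Patterns.} Call a step \emph{kept} if its leaving vertex enters again later, and \emph{final} otherwise. Under reversal, final steps become new steps and kept steps become old steps. The \emph{pattern} of a trail records, for each step, whether it is new or old and whether it is final or kept. A segment is \emph{regular} if its old steps precede its new steps and its final steps precede its kept steps.

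An irregular segment contains a return of the trail or of its reversal, whatever $J$ is. By Lemma \ref{lem:returns}, the trails with more than $2K$ irregular segments have expected total mass at most
\[
2n^d(2dk)^L\big(2L(L+d)/n\big)^K\leq1 .
\]
We discard them. The number of remaining patterns is at most $2^{2m}(\ell+1)^{4m}4^{2K\ell}=e^{o(L)}$.

Fix one of these patterns, $\CP$. We divide the steps into intervals called \emph{pieces}. In a regular segment, the steps which are both new and final form an interval. If it is non-empty, it is a \emph{free} piece, and the non-empty parts of the segment before and after it are \emph{bound} pieces. Every other segment is a single bound piece. All old steps and all kept steps lie in bound pieces.

\paragraph{Step 2: Labels and memory.} Let $\CX=[n]^k$, and call its elements \emph{labels}. The label of a vertex $v$ is $(\pi_1(v),\dots,\pi_k(v))$. We write $x^j$ for the $j$-th coordinate of a label $x$, and use the same notation for tuples and sets of labels. Two labels \emph{collide} if they agree in some coordinate.

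Trails of labels are defined as before, with arbitrary $u_i\in\CX^d$. A step of color $j$ is genuine if $\tau_i^j\in\mathsf S_j$. If each of $u_{i-1}^j$ and $u_i^j$ has distinct entries, the step has weight $\one_{\tau_i^j\in\mathsf S_j}-1/n'$ and mass $\one_{\tau_i^j\in\mathsf S_j}+1/n'$. Otherwise its weight and mass are zero. These quantities are deterministic. By \eqref{eq:model}, a trail of vertices has the same weight as the trail of their labels.

A \emph{configuration} is a pair $(u,U)$ with $u\in\CX^d$, $U\subseteq\CX$ and $|U|\leq L$. We call $U$ the \emph{memory}. The configuration is \emph{admissible} if no two of its $d+|U|$ labels collide and, for every $t\leq\ell$, any two $d$-tuples are joined by at most $e^{\eps\ell}$ simple reduced trails of $t$ genuine steps using only these labels.

A \emph{history} is a trail of labels $u_0,\dots,u_L=u_0$ with reduced segments, together with memories $U_0,\dots,U_L$, subject to the following rules. The types of the steps are those prescribed by $\CP$.
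\begin{enumerate}[(H1)]
\item $U_0=U_L=\emptyset$. At an old step, the entering label belongs to the memory and is removed from it. At a kept step, the leaving label is added to the memory. The memory does not change in any other way.
\item Every bound piece is a simple trail, and all its configurations $(u_i,U_i)$, including the first and the last, are admissible.
\end{enumerate}
The \emph{originals} $x_1,\dots,x_p$ of a history are the entries of $u_0$, followed by the labels entering at new steps, in order. Their number $p\leq L+d$ depends only on $\CP$.

Consider a trail of vertices with pattern $\CP$. Let $U_i$ consist of the labels of the vertices which have appeared by time $i$, are not in $u_i$, and will enter again. This defines a history, except possibly for admissibility. By Lemma \ref{lem:paths}, admissibility holds whenever $G$ is $g$-sparse, for any fixed $g$ and large $n$. Choose $g$ so large that $n^d(2dk)^L\,\BP(G\text{ is not $g$-sparse})\leq1$, as Lemma \ref{lem:sparse} allows. Discarding the trails which violate admissibility, over all patterns, then changes the expected trace by at most $1$.

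Conversely, consider a history in which no two originals collide. At all times $u_i$ and $U_i$ consist of distinct originals. A label leaving at a final step never returns, and one leaving at a kept step must return since $U_L=\emptyset$. So the trail has pattern $\CP$, and its memories are the ones just described. Its segments are simple: in a segment with a free piece, all steps from the start of that piece are new. Such a history arises from a trail of vertices, necessarily unique, exactly when all its originals are labels of vertices. This has probability
\[
\big(n(n-1)\cdots(n-p+1)\big)^{1-k}\leq2\theta^p,\qquad\text{where }\theta:=n^{1-k},
\]
and the probability depends only on $\CP$. Consequently
\begin{equation}\label{eq:Sigma}
\BE\tr W^{2m}\leq2+2\sum_{\CP}|\Sigma_\CP|,\qquad\Sigma_\CP:=\theta^p\sum_{\text{histories}}\text{weight}\cdot\one_{\text{no two originals collide}} .
\end{equation}

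We assign the factor $\theta^d$ to the choice of $u_0$, and one factor $\theta$ to each new step. With this normalization, fix the word and the set of jumps, and sum the mass of one step over the entering label, given the past. We obtain:
\begin{enumerate}[(M1)]
\item A new step of color $j$ has total mass $0$ or $1$. In the second case, the coordinates of the entering label other than the $j$-th are independent and uniform.
\item An old step has total mass at most $1$ if it is not a jump, by admissibility, and at most $L/n'$ if it is a jump.
\end{enumerate}

\paragraph{Step 3: Removing the distinctness condition.} We use the identity
\begin{equation}\label{eq:IE}
\one_{\text{no two originals collide}}=\prod_{j=1}^k\prod_{b=1}^p\Big(1-\sum_{a<b}\one_{x_a^j=x_b^j}\Big).
\end{equation}
Indeed, if the $j$-th coordinates are not distinct, the factor belonging to the first repetition is zero. Expand the product. There are at most $(kp^2)^i$ monomials of degree $i$, and each involves at least $i/k$ different values of $b$.

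We first show that monomials of degree $i>6km$ are negligible. Call $b$ \emph{protected} if $x_{b-1}$ and $x_b$ enter at consecutive steps of one segment. At most $d+2m+2K\ell\leq3m$ indices are not protected. So the monomial involves at least $i/(4k)$ protected indices $b$, no two of them consecutive. For each of these choose one equation $x_a^j=x_b^j$, $a<b$, of the monomial.

Fix $u_0$, the word and the jumps. By (M1) and (M2), the normalized mass of histories is dominated by a sub-probability law generated step by step. Given everything before $x_{b-1}$ enters, the chosen equation has probability at most $1/n'$. This is clear unless $x_b$ enters at a step of color $j$ which is not a jump. In that case the previous step has a different color, so $x_{b-1}^j$ is uniform. By the Steiner property, $x_b^j$ differs from $x_{b-1}^j$ and is an injective function of it, which gives the bound. The monomials of degree greater than $6km$ therefore contribute at most
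\[
n^d(2dk)^L\sum_{i>6km}\big(kp^2\,(n')^{-1/(4k)}\big)^i\leq1
\]
to $|\Sigma_\CP|$.

There remain $L^{O(m)}=e^{o(L)}$ monomials. By Fourier inversion on $\BZ/n\BZ$, each is, up to sign, an average of products $\prod_b\phi_b(x_b)$, where $|\phi_b|\equiv1$ and all but at most $12km$ of the functions $\phi_b$ are identically $1$. Fix such a product. Cut the free pieces further, after each step carrying a non-trivial $\phi_b$. There are still $O(m)$ pieces. Finally, fix the first and last color of each piece, consistently with the segments being reduced. This gives $k^{O(m)}=e^{o(L)}$ cases.

In each case, all remaining conditions and factors concern a single piece. For a piece, let $\CK(\omega,\omega')$ be the sum, over all ways of traversing it from the configuration $\omega$ to the configuration $\omega'$, of the weight multiplied by $\theta\phi_b(x_b)$ for each new step. If $\CK_1,\dots,\CK_s$ are the matrices of the successive pieces, then the quantity to be estimated is at most
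\begin{equation}\label{eq:product}
\theta^d\sum_{u\in\CX^d}\big|(\CK_1\cdots\CK_s)\big((u,\emptyset),(u,\emptyset)\big)\big|\leq n^d\prod_{i=1}^s\|\CK_i\| .
\end{equation}
Here the matrices act on the $L^2$ space of configurations in which $(u,U)$ has measure $\theta^{|U|}$.

\paragraph{Step 4: Free pieces.} We claim that a free piece of length $t$ satisfies
\begin{equation}\label{eq:free}
\|\CK\|\leq d^t\leq q^{t/2}.
\end{equation}
The memory plays no role in a free piece, so we work in $L^2(\CX^d)$. A function $\phi_b$ at the last step is a unitary factor, and can be ignored.

Let $\Pi_{j,r}$ be the orthogonal projection onto the functions which depend on the label $u(r)$ only through $u(r)^j$, and have mean zero in that variable. These projections commute, and $\Pi_{j,r}\Pi_{j',r}=0$ for $j\neq j'$.

Let $T_{j,r}$ be the operator of one step with color $j$ and position $r$. Fix the labels in the other positions. If their $j$-th coordinates are not distinct, $T_{j,r}$ acts as zero. Otherwise $\mathsf S_j$ induces a perfect matching on the remaining $n'$ elements of $[n]$. In the variable $u(r)^j$, the operator $T_{j,r}$ acts as the permutation matrix of this matching minus the $n'\times n'$ matrix with entries $1/n'$, extended by zero to $[n]$. This matrix is symmetric, has zero row sums, and has norm at most $1$. In the other coordinates of $u(r)$, the operator $T_{j,r}$ takes the average. Hence
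\[
T_{j,r}=\Pi_{j,r}T_{j,r}\Pi_{j,r},\qquad\|T_{j,r}\|\leq1 .
\]

Fix the positions $r_1,\dots,r_t$ and a function $f$. Let $f_i=\sum T_{j_i,r_i}\cdots T_{j_t,r_t}f$, where the sum is over the reduced color sequences $j_i,\dots,j_t$ which respect the prescribed colors at steps $1$ and $t$. Then $\|f_t\|\leq\|f\|$. The terms of $f_{i+1}$ with $j_{i+1}=j$ add up to $\Pi_{j,r_{i+1}}f_{i+1}$. Therefore
\[
f_i=\sum_jT_{j,r_i}(I-\Pi_{j,r_{i+1}})f_{i+1},
\]
summed over the colors allowed at step $i$. The summands are orthogonal, and the projections commute, so
\[
\|f_i\|^2\leq\sum_j\|\Pi_{j,r_i}(I-\Pi_{j,r_{i+1}})f_{i+1}\|^2\leq\sum_j\|\Pi_{j,r_i}f_{i+1}\|^2\leq\|f_{i+1}\|^2 .
\]
Thus $\|f_1\|\leq\|f\|$. Summing over the $d^t$ sequences of positions proves \eqref{eq:free}.

\paragraph{Step 5: Bound pieces.} By the Schur test, $\|\CK\|^2$ is at most the product of the largest row sum $\sum_{\omega'}|\CK(\omega,\omega')|$ and the largest column sum $\sum_{\omega}\theta^{|U|-|U'|}|\CK(\omega,\omega')|$, where $\omega=(u,U)$ and $\omega'=(u',U')$. Along a bound piece the memory is disjoint from the current tuple, so
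\[
|U'|-|U|=\#\text{kept}-\#\text{old}=\#\text{new}-\#\text{final}.
\]
The column sums thus carry one factor $\theta$ for each final step. For the same reason, the reversal of a traversal obeys the same rules, with new and final exchanged, and old and kept exchanged. So (M1) and (M2) apply to the row sums and, after reversal, to the column sums. In particular
\begin{equation}\label{eq:crude}
\|\CK\|\leq(2dk)^\ell\qquad\text{for every bound piece.}
\end{equation}

Now take a bound piece of length $t$ in a regular segment. Its old steps are its first $t_1$ steps and its kept steps are its last $t_2$ steps, where $t_1+t_2\geq t$. Expand the weight according to the set $J$ of jumps, and apply the Schur test to each term.

If $J\neq\emptyset$, some jump is old or kept. By (M2), either the row sums or the column sums gain a factor $L/n'$. These terms have total norm at most $(2dk)^\ell\sqrt{L/n'}\leq1$.

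If $J=\emptyset$, the first $t_1$ steps form a simple reduced trail of genuine steps, using only labels of the admissible configuration $\omega$. There are at most $(L+d)^de^{\eps\ell}$ such trails. By (M1), the row sums are at most $2(L+d)^de^{\eps\ell}q^{t-t_1}$. Likewise the column sums are at most $2(L+d)^de^{\eps\ell}q^{t-t_2}$. As $t_1+t_2\geq t$, we conclude that
\begin{equation}\label{eq:regular}
\|\CK\|\leq3(L+d)^de^{\eps\ell}q^{t/2}.
\end{equation}

There are at most $2K$ irregular segments, and at most $4m$ bound pieces in regular segments. By \eqref{eq:free}, \eqref{eq:crude} and \eqref{eq:regular}, the right-hand side of \eqref{eq:product} is at most
\[
n^d(2dk)^{2K\ell}\big(3(L+d)^de^{\eps\ell}\big)^{4m}q^{L/2}=n^de^{2\eps L+o(L)}q^{L/2}.
\]
The numbers of patterns, of monomials and of choices of colors are all $e^{o(L)}$. So \eqref{eq:Sigma} gives \eqref{eq:trace}. \hfill\qed

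\section{The spectral gap}\label{sec:gap}

\subsection{The empirical spectral distribution}

We need a quantitative form of the convergence of the empirical spectral distribution established in \cite{RT20}.

\begin{lemma}\label{lem:moments}
With overwhelming probability the following holds for all $1\leq t\leq\frac13\log n$. If $Q$ is a polynomial of degree at most $t$ with $|Q|\leq1$ on $[0,(d+1)k]$, then
\[
\Big|\tr Q(\Delta)-\binom nd\int Q\,d\nu_{d,k}\Big|\leq2(dk)^{2t}n^{d-1/2}.
\]
\end{lemma}

\begin{proof}
Assume the conclusion of Corollary \ref{cor:jump}. Given a reduced word of length $2t$, put in front of it one letter of a different color, and let $J=\{1\}$. If $u_0$ is a uniform state, then so is $u_1$. Hence the walk with the given word has an old step for at most $n^{d-1/2}$ starting states. So for all but $(dk)^{2t}n^{d-1/2}$ faces $\sigma$, no walk of length at most $2t$ from $\sigma$ has an old step.

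For such a face, the nodes of $G$ within $2t$ edges of $\sigma$ induce a tree. Otherwise an edge outside a breadth-first tree would give a walk of length at most $2t$ from $\sigma$ to itself, and the last step of that walk would be old. A closed route in a tree crosses each edge an even number of times, so the incidence signs along it cancel. Thus, for $s\leq t$, the diagonal entry of $\Delta^s$ at $\sigma$ counts the closed routes with $2s$ edges, backtracking allowed, in the $(k,d+1)$-biregular tree. The same is true in $T_{d,k}$. So the diagonal entry of $Q(\Delta)$ at $\sigma$ equals $\int Q\,d\nu_{d,k}$. At every other face the two numbers differ by at most $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Fix $\mu\in[\sqrt q,k-1)$ and $\eps>0$. Choose $\eta>0$ so that every $\zeta\in[\sqrt q,k-1]$ with $\Lambda(\zeta)\leq\Lambda(\sqrt q)-\eps$ satisfies $\zeta\geq e^{2\eta}\sqrt q$. We work on the event that $G$ is $\lfloor\mu\rfloor$-sparse, that $\|W\|\leq e^{\eta\ell}q^{\ell/2}$, and that the conclusion of Corollary \ref{cor:jump} holds. By that corollary, Lemma \ref{lem:sparse} and Proposition \ref{prop:W}, this event fails with probability at most $n^{d-1-\lfloor\mu\rfloor+o(1)}$.

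Suppose that $f\in Z$ satisfies $\|f\|=1$ and $\Delta f=\lambda f$ with $\lambda<\Lambda(\mu)-\eps$. Write $\lambda=\Lambda(\zeta)$, where $e^{2\eta}\sqrt q\leq\zeta\leq k-1$. We shall reach a contradiction for large $n$.

\paragraph{Non-backtracking polynomials.} For a form $h$, let $A_jh(u)=\sum_{r=1}^dh(u^{r\to v})$, where $v$ completes the face of $u$ to a member of $S_j$. Then $I-A_j$ is the upper Laplacian of the single system $S_j$. It is $d+1$ times a projection, and its image lies in $Z$. Thus $A_jZ\subseteq Z$ and $A_j^2=dI-(d-1)A_j$.

Put $\widetilde\Delta=\sum_j(I-A_j)$. The quadratic relation shows that the sum of $A_{j_1}\cdots A_{j_t}$ over all reduced color sequences equals $P_t(\widetilde\Delta)$, where
\[
P_1(x)=k-x,\qquad P_2(x)=(k+d-1-x)P_1(x)-dk,
\]
\[
P_{t+1}(x)=(k+d-1-x)P_t(x)-qP_{t-1}(x)\qquad(t\geq2).
\]
Since $k+d-1-\lambda=\zeta+q/\zeta$, induction gives
\[
P_{t+1}(\lambda)-\frac q\zeta P_t(\lambda)=(\zeta-d)(\zeta+1)\zeta^{t-1}\qquad(t\geq1).
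\]
As $P_1(\lambda)>0$, all $P_t(\lambda)$ are positive, and
\begin{equation}\label{eq:Pl}
P_\ell(\lambda)\geq(\zeta-d)\zeta^{\ell-1}\geq C^{-1}e^{2\eta\ell}q^{\ell/2}.
\end{equation}

\paragraph{The eigenform is concentrated on $\CB$.} Define $\widetilde W$ in the same way as $W$, but using all reduced trails of length $\ell$, simple or not. The terms $1/n'$ in the weights are averages over one position, and these annihilate $Z$. As $A_jZ\subseteq Z$, it follows that $\widetilde Wf=P_\ell(\widetilde\Delta)f$.

Let $\chi$ be multiplication by the indicator of the faces outside $\CB$. If two blocks have the same vertex set, all their faces lie in $\CC$. Hence $\Delta h$ and $\widetilde\Delta h$ agree outside $\CC$ for every form $h$. Both operators only connect faces at distance at most $1$, so
\begin{equation}\label{eq:chi}
P_\ell(\lambda)\chi f=\chi P_\ell(\Delta)f=\chi P_\ell(\widetilde\Delta)f=\chi\widetilde Wf .
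\end{equation}

Consider a reduced random trail of length $\ell$ starting outside $\CB$. Its part before the first jump is simple, by the definition of $\CB$. A new step cannot repeat a face or a set $\tau_i$. So if the trail is not simple, it has a jump, and an old step at or after its first jump. By Corollary \ref{cor:jump}, the absolute row sums of $\chi(\widetilde W-W)$ are at most $(2dk)^\ell n^{-1/2}$. Its absolute column sums are at most $(2dk)^\ell$. Hence its norm is $o(1)$. Combining this with \eqref{eq:Pl} and \eqref{eq:chi}, we obtain
\[
\|\chi f\|\leq\frac{\|W\|+1}{P_\ell(\lambda)}\leq Ce^{-\eta\ell}=o(1).
\]

\paragraph{Cutting into balls.} Start with $h=f-\chi f$, which is supported on $\CB$. Choose a face $\sigma$ maximizing $|h|$, and let $a_r$ be the sum of $h^2$ over $B_r(\sigma)$. Corollary \ref{cor:bad} gives $a_{\ell^2}\leq e^{C\ell}a_0$. Since $(1+\ell^{-1/2})^{\ell^2}>e^{C\ell}$, there is $r<\ell^2$ with $a_{r+1}\leq(1+\ell^{-1/2})a_r$. Let $h_1$ be the restriction of $h$ to $B_r(\sigma)$. Set $h$ to zero on $B_{r+1}(\sigma)$, and repeat until nothing is left.

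This produces forms $h_1,h_2,\dots$, each supported in a ball of radius $\ell^2$. Their supports are at distance at least $2$ from one another, and the discarded layers have total squared norm at most $\ell^{-1/2}$. So $h'=\sum_ih_i$ satisfies $\|f-h'\|=o(1)$. By Proposition \ref{prop:local},
\[
\lambda+o(1)=\langle h',\Delta h'\rangle=\sum_i\langle h_i,\Delta h_i\rangle\geq\Lambda(\mu)\|h'\|^2=\Lambda(\mu)-o(1).
\]
This contradiction proves \eqref{eq:tail}.

Take $\mu=\sqrt q$, so that $\lfloor\mu\rfloor\geq d$. Then \eqref{eq:tail} shows that $\lambda(X)\geq\Lambda(\sqrt q)-\eps$ with probability tending to $1$. In the other direction, Lemma \ref{lem:moments} shows that the empirical spectral distribution of $\Delta$ converges weakly in probability to $\nu_{d,k}$. By \eqref{eq:nu}, with probability tending to $1$ there is an eigenvalue in $(\Lambda(\sqrt q),\Lambda(\sqrt q)+\eps)$. It is non-zero, hence non-trivial. \hfill\qed

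\section{The asymptotic number of simplicial spanning trees}\label{sec:trees}

\subsection{Proof of Theorem \ref{thm:trees}(1)}

Let $\mu=\max\{\sqrt q,k-2\}$, so that $\lfloor\mu\rfloor=k-2$, and let $\lambda_0=\Lambda(\mu)/2>0$. By \eqref{eq:tail}, with probability at least $1-n^{d+1-k+o(1)}$ we have both $\lambda(X)\geq\lambda_0$ and the conclusion of Lemma \ref{lem:moments}. We work on this event. Put
\[
R=(d+1)k,\qquad t=\Big\lfloor\frac{\log n}{8\log(dk)}\Big\rfloor,\qquad Q(x)=\log R-\sum_{s=1}^t\frac1s\Big(1-\frac xR\Big)^s .
\]
Then $|Q|\leq Ct$ on $[0,R]$. Also, there is $c_1>0$ such that $|Q(x)-\log x|\leq Cn^{-c_1}$ on $[\lambda_0,R]$. This interval contains all non-trivial eigenvalues and the support of $\nu_{d,k}$. There are $O(n^{d-1})$ trivial eigenvalues, and $(dk)^{2t}\leq n^{1/4}$. By Lemma \ref{lem:moments} and \eqref{eq:nu},
\begin{align*}
\log\det(\Delta|_Z)&=\tr Q(\Delta)+O\big(n^{d-c_1}+tn^{d-1}\big)\\
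&=\binom nd\log\xi_{d,k}+O\big(n^{d-c_1}+tn^{d-1/4}\big).
\end{align*}
By \eqref{eq:mtt}, $\log\kappa_d(X)$ differs from the left-hand side by $O(n^{d-1}\log n)$. The claim follows for any $c<\min\{c_1,1/4\}$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:trees}(2)}

If $k\leq d$ and $n>d(d+1)$, then $|X^d|\leq\frac d{d+1}\binom nd<\binom{n-1}d$. So $X$ has no spanning tree.

Let $k\geq d+1$, and let $N=|S_1\cap\dots\cap S_k|$. Suppose that $\tau$ belongs to this intersection. Then the faces of $\tau$ lie in no other $d$-face of $X$. Choose a non-zero form $f$, supported on two faces of $\tau$, with $\delta f(\tau)=0$. Then $\Delta f=0$. If $f(\sigma)\neq0$ and $v\notin\tau$, then $\delta f(\sigma\cup\{v\})\neq0$, so $f$ is not a coboundary. Hence $N>0$ implies $\kappa_d(X)=0$.

By symmetry,
\[
\BE N=\binom n{d+1}(n-d)^{-k}=(1+o(1))\frac{n^{d+1-k}}{(d+1)!}\leq\frac12+o(1).
\]
Two distinct $(d+1)$-sets, each taken in all $k$ colors, form an independent sequence. So \eqref{eq:indep}, which is valid for every $k$, gives $\BE\binom N2\leq(\frac12+o(1))(\BE N)^2$. Therefore
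\[
\BP(N>0)\geq\BE N-\BE\binom N2\geq\Big(\frac34-o(1)\Big)\BE N,
\]
which proves the claim. \hfill\qed

\section{Open problems and conjectures}

\subsection{The second order term}

Our exponent $c$ is small, and our proof does not identify the next term in the expansion of $\log\kappa_d(X)$. We expect it to come from the power of $n$ in \eqref{eq:mtt}.

\begin{conjecture}
For $k\geq d+2$, with probability tending to $1$,
\[
\log\kappa_d(X)=\binom nd\log\xi_{d,k}-(1+o(1))\binom n{d-1}\log n .
\]
\end{conjecture}

\subsection{The critical degree}

For $k=d+1$ the limiting spectrum reaches zero, and with probability bounded away from zero some $d$-face belongs to all $k$ systems.

\begin{question}
Let $d\geq2$ and $k=d+1$. Given that $S_1\cap\dots\cap S_k=\emptyset$, does the uniform random Steiner complex contain a spanning tree with probability tending to $1$?
\end{question}

\subsection{Integral homology}

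For $k\geq d+2$, Theorem \ref{thm:gap} shows that $\widetilde H_{d-1}(X;\BZ)$ is finite with probability tending to $1$. It does not determine whether this group is trivial.

\begin{question}
In the uniform model with $k\geq d+2$, does $\widetilde H_{d-1}(X;\BZ)$ vanish with probability tending to $1$?
\end{question}

\end{document}
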